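\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\de\partial
\newcommand\n\nabla
\newcommand\e\varepsilon
\newcommand\J{\mathcal J}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\HH{\mathcal H}
\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\dive{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp Szeg\H o--Onofri inequalities]{Sharp Szeg\H o--Onofri inequalities of every order for the double mean field functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

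\begin{abstract}
We consider the energy of the double mean field equation,
$$\J_{\rho,\rho'}(u)=\frac12\int_\Sigma|\n u|^2-2\rho\left(\log\fint_\Sigma e^u-\fint_\Sigma u\right)-4\rho'\left(\log\fint_{\de\Sigma}e^\frac u2-\fint_{\de\Sigma}\frac u2\right),$$
where $\Sigma$ is the flat disk or any spherical cap. Let $m\ge3$, $0\le\rho\le4\pi$ and $\rho+\rho'\le2\pi m$. We prove that $\J_{\rho,\rho'}(u)\ge0$ whenever the first $m-1$ Fourier moments of $e^{u/2}$ on $\de\Sigma$ vanish. Both upper bounds on the parameters are optimal. The result follows from a Toeplitz determinant inequality, valid for all $u$, which adds an area term to the whole sequence of Grenander--Szeg\H o inequalities.

We also find the best Aubin--Onofri constant of every order on every cap, and we prove the analogue of the Chang--Yang conjecture, with constant $1/2$, on all convex caps. Finally, we settle on arbitrary surfaces the endpoint case of the Moser--Trudinger inequality of Battaglia and L\'opez-Soriano.
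\end{abstract}

\maketitle

\section{Introduction}

Given a compact surface with boundary $\Sigma$, positive smooth functions $K,h$ and real numbers $\rho,\rho'$, Battaglia and L\'opez-Soriano \cite{bls} introduced the double mean field equation
\begin{equation}\label{mf}
\left\{\begin{array}{ll}
\displaystyle-\Delta u=2\rho\left(\frac{Ke^u}{\int_\Sigma Ke^u}-\frac1{|\Sigma|}\right)&\text{in }\Sigma,\vspace{.3cm}\\
\displaystyle\de_\nu u=2\rho'\left(\frac{he^\frac u2}{\int_{\de\Sigma}he^\frac u2}-\frac1{|\de\Sigma|}\right)&\text{on }\de\Sigma.
\end{array}\right.
\end{equation}
It comes from the search for a conformal metric $e^ug$ with given Gaussian and geodesic curvatures, whose integrals are then $\rho$ and $\rho'$. For the geometric problem see \cite{cr,lmr,ruiz,lllz}.

The potentials change the energy of \eqref{mf} only by a bounded amount, and we take $K=h=1$. The energy is then
\begin{equation}\label{j}
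\boxed{\J_{\rho,\rho'}(u):=\frac12\int_\Sigma|\n u|^2-2\rho\A(u)-4\rho'\B(u),}
\end{equation}
where
$$\A(u):=\log\fint_\Sigma e^u-\fint_\Sigma u,\qquad\qquad\B(u):=\log\fint_{\de\Sigma}e^\frac u2-\fint_{\de\Sigma}\frac u2$$
are nonnegative by Jensen's inequality.

It is proved in \cite{bls} that $\J_{\rho,\rho'}$ is coercive, up to additive constants, exactly when $\rho<4\pi$ and $\rho+\rho'<2\pi$. Outside this region the existence theory rests on \emph{improved} Moser--Trudinger inequalities, which bound the energy from below on functions that do not concentrate at few points. Such inequalities are proved by localization or by concentration--compactness. Hence they lose an $\e$ in the leading coefficient and carry an unknown additive constant. The purpose of this paper is to find their exact form on the model surfaces of the problem.

\medskip

Exact improved inequalities are known in two classical situations, each with a single exponential term. The first is the unit circle. For $u\in H^1(\D)$ and $m\ge1$ set
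$$c_j(u):=\frac{\fint_{\de\D}e^\frac u2e^{-ij\theta}}{\fint_{\de\D}e^\frac u2},\qquad\qquad T_m(u):=\big(c_{j-k}(u)\big)_{j,k=0}^{m-1},$$
$$\HH_m:=\left\{u\in H^1(\D):\,c_1(u)=\dots=c_{m-1}(u)=0\right\}.$$
The Toeplitz matrix $T_m(u)$ is positive definite with trace $m$, and it is the identity exactly on $\HH_m$. The Grenander--Szeg\H o inequalities state that
\begin{equation}\label{gs}
\log\det T_m(u)+m\B(u)\le\frac1{16\pi}\int_\D|\n u|^2,\qquad\qquad\forall u\in H^1(\D).
\end{equation}
Indeed, the left hand side is nondecreasing in $m$ and its limit is given by the strong Szeg\H o theorem; see \cite{gs,widom} and \cite[Chapter 6]{simon}. For $m=1$ this is the Lebedev--Milin inequality. On $\HH_m$ it gains a factor $m$, as shown by Osgood, Phillips and Sarnak \cite{ops} for $m=2$ and by Widom \cite{widom} in general.

The second situation is the round sphere, where Onofri's inequality \cite{onofri} reads
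\begin{equation}\label{onofri}
\log\fint_{\mathbb S^2}e^u-\fint_{\mathbb S^2}u\le\frac1{16\pi}\int_{\mathbb S^2}|\n u|^2,\qquad\qquad\forall u\in H^1(\mathbb S^2).
\end{equation}
After the work of Aubin \cite{aubin}, Chang and Yang \cite{cy} conjectured that the right hand side can be halved when $e^u$ has center of mass at the origin. This was proved by Gui and Moradifam \cite{gm}, and recently extended to higher dimensions in \cite{glwy}. Chang and Gui \cite{cg} found a spherical counterpart of the case $m=2$ of \eqref{gs}. Under higher moment conditions, Chang and Hang \cite{ch} obtained the optimal coefficient up to $\e$ and asked for the exact inequalities. For the CR sphere, see \cite{ls}.

When both exponential terms are present, the sharp inequality on the disk along the line $\rho+\rho'=2\pi$ is due to Cai and Shouman \cite{cs}; a related classification result is in \cite{dhp}. To our knowledge no exact improved inequality was known.

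\medskip

The model surfaces are
$$\Sigma_\kappa:=\left(\overline\D,g_\kappa\right),\qquad\qquad g_\kappa:=\frac{4|dz|^2}{(1+\kappa|z|^2)^2},\qquad\qquad\kappa\ge0,$$
whose total Gaussian and geodesic curvatures are
$$\rho_\kappa:=\frac{4\pi\kappa}{1+\kappa},\qquad\qquad\rho'_\kappa:=2\pi-\rho_\kappa.$$
Up to scaling, $\Sigma_0$ is the flat disk and $\Sigma_\kappa$, for $\kappa>0$, is the cap of area $\rho_\kappa$ in the unit sphere. It is convex if $\kappa\le1$, and $\Sigma_1$ is the hemisphere. In our main result $\|\cdot\|$ is the operator norm, so that $1\le\|T_m(u)\|\le m$.

\begin{theorem}\label{main}
Let $\Sigma=\Sigma_\kappa$ with $\kappa\ge0$, let $m\ge1$ and assume
\begin{equation}\label{range}
0\le\rho\le\min\{4\pi,\,\rho_\kappa+2\pi(m-1)\},\qquad\qquad\rho+\rho'\le2\pi m.
\end{equation}
Then
\begin{equation}\label{mainineq}
\boxed{\J_{\rho,\rho'}(u)\ge8\pi\log\det T_m(u)-4\rho\log\|T_m(u)\|,\qquad\forall u\in H^1(\Sigma).}
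\end{equation}
In particular, $\J_{\rho,\rho'}\ge0$ on $\HH_m$. If $m\ge2$ and $\rho>0$, the constants are the only zeros of $\J_{\rho,\rho'}$ in $\HH_m$.
\end{theorem}

For $m\ge3$, condition \eqref{range} is just $0\le\rho\le4\pi$, $\rho+\rho'\le2\pi m$. If either upper bound fails, the energy is unbounded from below on $\HH_m$ (Proposition \ref{optimal}). Hence, for all $m\ge3$, $\rho\ge0$ and $\rho'\in\R$,
$$\inf_{\HH_m}\J_{\rho,\rho'}=\left\{\begin{array}{ll}0&\text{if }\rho\le4\pi\text{ and }\rho+\rho'\le2\pi m,\\-\infty&\text{otherwise.}\end{array}\right.$$
This cannot be obtained by interpolating inequalities with a single exponential term, because $\J_{2\pi m,0}$ is unbounded from below on $\HH_m$.

\medskip

The geometric case is the one where $(\rho,\rho')$ is proportional to $(\rho_\kappa,\rho'_\kappa)$. There the question is to find the least $\alpha$ in the Aubin--Onofri inequality of the cap,
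\begin{equation}\label{ao}
2\rho_\kappa\A(u)+4\rho'_\kappa\B(u)\le\frac\alpha2\int_{\Sigma_\kappa}|\n u|^2.
\end{equation}
Besides $\HH_m$, we consider the direct analogue of the condition of Aubin, Chang and Yang. The function $\chi(z):=z/(1+\kappa|z|^2)$ is a multiple of the horizontal coordinate $x_1+ix_2$ of the cap, and the condition is
\begin{equation}\label{center}
\rho_\kappa\frac{\int_\Sigma\chi e^u}{\int_\Sigma e^u}+\rho'_\kappa\frac{\int_{\de\Sigma}\chi e^\frac u2}{\int_{\de\Sigma}e^\frac u2}=0.
\end{equation}

\begin{theorem}\label{caps}
Let $\Sigma=\Sigma_\kappa$.
\begin{enumerate}
\item For any $\kappa\ge0$ and $m\ge1$, inequality \eqref{ao} holds on $\HH_m$ if and only if
$$\alpha\ge\max\left\{\frac1m,\frac{\rho_\kappa}{4\pi}\right\}.$$
\item For $0\le\kappa\le1$, inequality \eqref{ao} holds for all $u\in H^1(\Sigma)$ satisfying \eqref{center} if and only if $\alpha\ge\frac12$. If $\kappa>0$ and $\alpha=\frac12$, equality holds only for constants.
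\end{enumerate}
\end{theorem}

In part (2), the case $\kappa=0$ is the inequality of \cite{ops}. The case $\kappa=1$ is, after reflection, the theorem of \cite{gm} for functions which are symmetric across a plane. Our proof does not use \cite{gm}. The case $m=1$ of part (1) is equivalent to the inequality of \cite{cs} in nonnegative curvature.

The method also applies to general surfaces. In \cite[Section 3]{bls} it is decided whether $\J_{\rho,\rho'}$ is bounded from below for all parameters except $(4\pi,-2\pi)$, which is left open. For the disk the answer is contained in \cite{cs}.

\begin{theorem}\label{corner}
On any compact surface with boundary, $\J_{4\pi,-2\pi}$ is bounded from below on $H^1(\Sigma)$.
\end{theorem}

\medskip

The proof of Theorem \ref{main} needs neither blow--up analysis nor the Euler--Lagrange equation. We split $u$ into a harmonic function and a function vanishing on the boundary. The energy of the first is handled by \eqref{gs}. The second, after a shift, is symmetrized with respect to the \emph{hyperbolic} metric of the disk. This reduces the problem to \eqref{onofri} for radial functions, provided one has a sharp bound on the superlevel sets of a weight built from the harmonic part.

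For $m=1$ such a bound is due to Kulikov \cite{kulikov}, who adapted a level set argument of Nicola and Tilli \cite{nt}. We follow the same scheme, but their main tool, the isoperimetric inequality, does not see the moments. The new point is to replace it by a vector field with prescribed divergence, built from the Schur function of the boundary measure, whose length is controlled by the level itself (Lemma \ref{field}). Bounding area by perimeter through a solution of a $\overline\de$ equation is an idea from rational approximation, see \cite{gk}. Related majorization results for orthonormal systems, in the Fock space and on the sphere, were obtained by Abreu \cite{abreu1,abreu2}.

\begin{remark}
For $m\le2$ we do not determine the full set of parameters for which $\J_{\rho,\rho'}\ge0$ on $\HH_m$, because of the extra restriction in \eqref{range}. That restriction is void if $m=2$ and $\kappa\ge1$, and it does not affect Theorem \ref{caps}. We do not classify the non-minimizing solutions of \eqref{mf}, nor do we treat the problem of \cite{ch} on the closed sphere.
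\end{remark}

Section 2 contains the level set estimate and the resulting rearrangement inequality. Theorem \ref{main} and its optimality are proved in Section 3, Theorem \ref{caps} in Section 4 and Theorem \ref{corner} in Section 5.

\medskip

{\bf Notations.}

We write $\D$ for the open unit disk, $z=re^{i\theta}$, and $\fint$ for mean values. Integrals on $\Sigma$ and $\de\Sigma$ refer to the metric of $\Sigma$. Integrals on $\D$ and its subsets refer to Euclidean area or length, unless a measure is displayed. The Dirichlet integral, which is conformally invariant, is denoted by $E(u):=\int|\n u|^2$. We set
$$S_m(x):=1+x+\dots+x^{m-1},\qquad\qquad d\mu:=\frac{dx_1dx_2}{(1-|z|^2)^2}.$$
If $f\ge0$ and $\mu(\{f>\tau\})<+\infty$ for all $\tau>0$, then $f^*$ is the radial nonincreasing function with the same $\mu$-distribution as $f$. This applies to $|W|$ for any $W\in H^1_0(\D)$, since $W\in L^2(\mu)$ by Hardy's inequality. The P\'olya--Szeg\H o inequality of the hyperbolic plane (see \cite[Chapter 7]{baernstein}) gives
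\begin{equation}\label{ps}
|W|^*\in H^1_0(\D),\qquad\qquad E\left(|W|^*\right)\le E(W).
\end{equation}
The letter $C$ stands for constants which do not depend on $u$.

\section{A level set analysis}

Throughout this section $m\ge1$ is fixed and $v$ is a real function on $\de\D$, with $v,e^v\in L^1(\de\D)$, such that
\begin{equation}\label{toep}
\fint_{\de\D}|P|^2e^v\le\fint_{\de\D}|P|^2\qquad\text{for all complex polynomials $P(z)$ of degree at most }m-1.
\end{equation}
In other words, the $m\times m$ Toeplitz matrix of $e^v$ has norm at most $1$. In particular $\fint_{\de\D}e^v\le1$. We denote by $V$ the Poisson integral of $v$. The goal of the section is the following rearrangement inequality.

\begin{theorem}\label{rearr}
Let $Q$ be a positive continuous radial function on $\overline\D$ such that $Q/S_m(r^2)^2$ is nonincreasing in $r$. Then
\begin{equation}\label{rearrineq}
\boxed{\int_\D Qe^{2V+W}\le\int_\D Qe^{|W|^*},\qquad\qquad\forall W\in H^1_0(\D).}
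\end{equation}
If $m\ge2$ and equality holds, then $V\equiv0$ and $W=|W|^*$.
\end{theorem}

The proof consists in comparing the functions
$$F:=e^V\left(1-|z|^{2m}\right),\qquad\qquad F_0:=1-|z|^{2m}.$$
Their superlevel sets will first be measured with the pull-back of the hyperbolic metric under $z\mapsto z^m$. Accordingly, for $t>0$ we set
$$\omega:=\frac{m|z|^{m-1}}{1-|z|^{2m}},\qquad\qquad\Omega_t:=\left\{F>e^{-t}\right\},\qquad\qquad a(t):=\int_{\Omega_t}\omega^2.$$
Since $V$ is harmonic,
\begin{equation}\label{lapl}
-\Delta\log F=4\omega^2.
\end{equation}

The moments enter only through the next lemma.

\begin{lemma}\label{field}
One has $F\le1$, and there is a smooth vector field $X$ on $\D$ such that
$$\dive X=2\omega^2,\qquad\qquad|X|\le\omega\sqrt{1-F}.$$
\end{lemma}

\begin{proof}
Let $\gamma_j:=\fint_{\de\D}e^ve^{-ij\theta}$. By \eqref{toep}, the Toeplitz matrix $(\delta_{jk}-\gamma_{j-k})_{j,k=0}^{m-1}$ is positive semidefinite. By the Carath\'eodory--Toeplitz theorem (see \cite[Section 1.3]{simon}), any such matrix is the moment matrix of a finite nonnegative measure $\beta$ on $\de\D$. Hence $\eta:=e^v\frac{d\theta}{2\pi}+\beta$ is a probability measure whose moments of order $1,\dots,m-1$ vanish. Its Herglotz integral
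$$\mathcal C(z):=\int_{\de\D}\frac{e^{i\theta}+z}{e^{i\theta}-z}\,d\eta$$
has positive real part and satisfies $\mathcal C=1+O(z^m)$. By the Schwarz lemma, $\frac{\mathcal C-1}{\mathcal C+1}=z^ms$ for a holomorphic function $s$ with $|s|\le1$.

By Jensen's inequality, $e^V$ is at most the Poisson integral of $e^v$, and hence at most that of $\eta$. Therefore
$$e^V\le\re\mathcal C=\frac{1-|z^ms|^2}{|1-z^ms|^2}.$$
This bound improves itself. The function $e^V|1-z^ms|^2+|s|^2$ is a sum of squared moduli of holomorphic functions, so it is subharmonic. By the last inequality it is at most $1+\left(1-|z|^{2m}\right)$. The maximum principle shows that it is at most $1$, that is,
\begin{equation}\label{schur}
F\le\frac{\left(1-|s|^2\right)\left(1-|z|^{2m}\right)}{|1-z^ms|^2}=1-\left|\frac{\overline z^m-s}{1-z^ms}\right|^2.
\end{equation}

Now define
$$Z:=\frac{mz^{m-1}}{1-|z|^{2m}}\cdot\frac{\overline z^m-s}{1-z^ms}=\frac{mz^{m-1}\overline z^m}{1-|z|^{2m}}-\frac{mz^{m-1}s}{1-z^ms}.$$
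The first expression and \eqref{schur} give $|Z|\le\omega\sqrt{1-F}$. In the second expression the last term is holomorphic, whence $\de_{\overline z}Z=\omega^2$. The field $X:=(\re Z,-\im Z)$ satisfies $\dive X=2\re\de_{\overline z}Z$, so it has the required properties.
\end{proof}

Next we look at the superlevel sets near the boundary.

\begin{lemma}\label{infinity}
Each $\Omega_t$ is relatively compact in $\D$, and
$$\lim_{t\to+\infty}e^{-t}a(t)=\pi m\fint_{\de\D}e^v\le\pi m.$$
\end{lemma}

\begin{proof}
As $e^V$ is at most the Poisson integral of $e^v$, for every $N>0$ we have
$$e^{V(z)}\le N+\frac2{1-|z|}\fint_{\de\D}(e^v-N)^+.$$
Letting first $|z|\to1$ and then $N\to+\infty$, we see that $F(z)\to0$ uniformly as $|z|\to1$. This proves the first claim.

The means of $e^V$ on the circles $\{|z|=r\}$ are at most $1$, so $e^V=|f|^2$ with $f$ in the Hardy space $H^2$. By the Hardy--Littlewood maximal theorem, $M(\theta):=\sup_re^{V(re^{i\theta})}$ is integrable. By Fatou's theorem, $V(re^{i\theta})\to v(e^{i\theta})$ as $r\to1$ for a.e.\ $\theta$ (for both facts see \cite[Chapter 1]{duren}). We change the radial variable to $y=e^{-t}/(1-r^{2m})$, with inverse $r=r_t(y)$. Then $\omega^2r\,dr=\frac m2e^t\,dy$, and
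$$e^{-t}a(t)=\frac m2\int_0^{2\pi}\int_{e^{-t}}^{+\infty}\mathbf1_{\left\{y<\exp V\left(r_t(y)e^{i\theta}\right)\right\}}\,dy\,d\theta.$$
For fixed $y>0$ one has $r_t(y)\to1$ as $t\to+\infty$. So the integrand converges a.e.\ to $\mathbf1_{\{y<e^v\}}$, and it is dominated by $\mathbf1_{\{y<M\}}$. The limit follows by dominated convergence.
\end{proof}

The two lemmas combine into a monotonicity formula.

\begin{lemma}\label{monot}
The function $t\mapsto\dfrac{a(t)}{e^t-1}$ is nondecreasing on $(0,+\infty)$. Consequently,
\begin{equation}\label{abound}
a(t)\le\pi m\left(e^t-1\right),\qquad\qquad\forall t>0.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi:=-\log F$ is smooth and proper on $\D$, and $\Omega_t=\{\Phi<t\}$. Let $t$ be a regular value of $\Phi$ with $\Omega_t\ne\emptyset$. By \eqref{lapl} and the coarea formula,
$$\int_{\de\Omega_t}|\n\Phi|=4a(t),\qquad\qquad\int_{\de\Omega_t}\frac{\omega^2}{|\n\Phi|}=a'(t).$$
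Lemma \ref{field} and the Cauchy--Schwarz inequality give
$$2a(t)=\int_{\de\Omega_t}X\cdot\nu\le\sqrt{1-e^{-t}}\int_{\de\Omega_t}\omega\le\sqrt{1-e^{-t}}\sqrt{4a(t)a'(t)},$$
that is,
$$\frac{a'(t)}{a(t)}\ge\frac{e^t}{e^t-1}.$$
By Sard's theorem this holds for a.e.\ $t$ such that $a(t)>0$. Since $\log a$ is nondecreasing, its increments are at least the integrals of its derivative. Hence $a(t)/(e^t-1)$ is nondecreasing on the half-line where $a>0$, and it vanishes to the left of it. Inequality \eqref{abound} follows from Lemma \ref{infinity}.
\end{proof}

We now go back to the hyperbolic area $\mu$.

\begin{proposition}\label{distr}
For all $\tau\in(0,1)$ one has $\mu(\{F>\tau\})\le\mu(\{F_0>\tau\})$. Thus $F^*\le F_0$. If $m\ge2$ and $F^*=F_0$ a.e., then $V\equiv0$.
\end{proposition}

\begin{proof}
Write $\tau=e^{-t}$ and let $B_t$ be the disk $\{F_0>e^{-t}\}$. Direct integration gives $\int_{B_t}\omega^2=\pi m(e^t-1)$. So \eqref{abound} reads
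$$\int_{\Omega_t}k\,d\mu\le\int_{B_t}k\,d\mu,\qquad\qquad k(r):=\left(1-r^2\right)^2\omega^2=\left(\frac{mr^{m-1}}{S_m(r^2)}\right)^2.$$
Since $S_m(r^2)/r^{m-1}=\sum_{j=0}^{m-1}\cosh\big((2j-m+1)\log r\big)$, the function $k$ is nondecreasing on $(0,1)$, and strictly increasing if $m\ge2$. Let $k_t>0$ be its value on $\de B_t$. The function $(k-k_t)\left(\mathbf1_{\Omega_t}-\mathbf1_{B_t}\right)$ is nonnegative, hence
$$0\le\int_\D(k-k_t)\left(\mathbf1_{\Omega_t}-\mathbf1_{B_t}\right)d\mu\le k_t\big(\mu(B_t)-\mu(\Omega_t)\big).$$
This proves the inequality. If $m\ge2$ and $\mu(\Omega_t)=\mu(B_t)$ for all $t$, then $\Omega_t=B_t$ up to null sets for all $t$. Therefore $F=F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rearr}]
Set $q:=Q/S_m(r^2)^2$. As $F_0=(1-r^2)S_m(r^2)$, we have
\begin{equation}\label{chain}
\begin{aligned}
\int_\D Qe^{2V+W}=\int_\D qF^2e^Wd\mu&\le\int_\D qF^2e^{|W|}d\mu\le\int_\D q\,(F^*)^2e^{|W|^*}d\mu\\
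&\le\int_\D qF_0^2e^{|W|^*}d\mu=\int_\D Qe^{|W|^*}.
\end{aligned}
\end{equation}
The second inequality is that of Hardy and Littlewood. To check it, write each of the three factors by the layer cake formula. The measure of an intersection of three sets is at most the least of their measures, with equality for concentric disks, and $q$ is already radial and nonincreasing. The third inequality is Proposition \ref{distr}. The last integral is finite by \eqref{ps} and Trudinger's inequality.

Suppose that $m\ge2$ and that equality holds throughout \eqref{chain}. The first inequality gives $W\ge0$ and the third gives $F^*=F_0$, so that $V\equiv0$. Then the second one shows that, for a.e.\ $\tau>0$, the strictly decreasing function $qF_0^2$ has the same $\mu$-integral on $\{W>\tau\}$ as on the centered disk of equal measure. The two sets thus agree up to a null set, and $W=|W|^*$.
\end{proof}

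\section{A Grenander--Szeg\H o type inequality}

In this section $\Sigma=\Sigma_\kappa$ and we prove Theorem \ref{main}. We write
$$\fint_\Sigma f=\int_\D pf,\qquad\qquad p:=\frac{1+\kappa}{\pi(1+\kappa r^2)^2}.$$
We begin with the optimality of the statement, which follows from explicit test functions.

\begin{proposition}\label{optimal}
Let $m\ge1$.
\begin{enumerate}
\item If $\rho>4\pi$ or $\rho+\rho'>2\pi m$, then $\J_{\rho,\rho'}$ is unbounded from below on the functions which are invariant under the rotation by $2\pi/m$. In particular $\inf_{\HH_m}\J_{\rho,\rho'}=-\infty$.
\item If $m\ge2$, $\rho+\rho'=2\pi m$ and $\rho<0$, then $\inf_{\HH_m}\J_{\rho,\rho'}<0$.
\item If $m\ge2$ and $\rho+\rho'=2\pi m$, the coefficient $8\pi$ in \eqref{mainineq} cannot be lowered, even if an additive constant is allowed.
\end{enumerate}
\end{proposition}

\begin{proof}
The radial functions $\phi_\e:=-2\log\left(\e^2+|z|^2\right)$ satisfy, as $\e\to0$,
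$$E(\phi_\e)=32\pi\log\frac1\e+O(1),\qquad\A(\phi_\e)=2\log\frac1\e+O(1),\qquad\B(\phi_\e)=0.$$
Hence $\J_{\rho,\rho'}(\phi_\e)\to-\infty$ if $\rho>4\pi$.

For $l\ge1$ and $\xi\in(0,1)$, let $\phi_{l,\xi}:=-4\log\left|1-\xi z^l\right|$ and $\Lambda:=-\log\left(1-\xi^2\right)$. This function is harmonic, vanishes at the origin and is invariant under the rotation by $2\pi/l$. On $\de\D$, $e^{\phi_{l,\xi}/2-\Lambda}$ is the Poisson kernel in the variable $l\theta$. Thus $c_j(\phi_{l,\xi})$ equals $\xi^{|j|/l}$ if $l$ divides $j$ and vanishes otherwise. Moreover, as $\xi\to1$,
$$E(\phi_{l,\xi})=16\pi l\Lambda,\qquad\B(\phi_{l,\xi})=\Lambda,\qquad\A(\phi_{l,\xi})=2\Lambda+O(1),$$
so that
$$\J_{\rho,\rho'}(\phi_{l,\xi})=4(2\pi l-\rho-\rho')\Lambda+O(1).$$
The choice $l=m$ completes the proof of (1). The choice $l=m-1$ gives (3), because $\log\det T_m(\phi_{m-1,\xi})=-\Lambda$.

Finally, if $\rho+\rho'=2\pi m$ then $\J_{\rho,\rho'}(\phi_{m,\xi})=2\rho\big(2\Lambda-\A(\phi_{m,\xi})\big)$. Theorem \ref{rearr}, with $Q=p$, $W=0$ and $v=\phi_{m,\xi}/2-\Lambda$, yields $\A(\phi_{m,\xi})<2\Lambda$ for $m\ge2$. This proves (2).
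\end{proof}

For radial functions, the theorem is a consequence of Onofri's inequality.

\begin{lemma}\label{radial}
Every radial $u\in H^1(\Sigma_\kappa)$ satisfies $16\pi\A(u)\le E(u)$, with equality only if $u$ is constant.
\end{lemma}

\begin{proof}
Write $u=f(t)$, where $t=(1+\kappa)r^2/(1+\kappa r^2)\in[0,1]$ is the fraction of the area of $\Sigma_\kappa$ enclosed by the circle of radius $r$. Define $\widetilde u:=f\left(\frac{1-x_3}2\right)$ on $\mathbb S^2$. With respect to the normalized area measures, $u$ and $\widetilde u$ have the same distribution. So \eqref{onofri} gives
$$16\pi\A(u)\le\int_{\mathbb S^2}|\n\widetilde u|^2=4\pi\int_0^1t(1-t)f'(t)^2dt\le4\pi\int_0^1t\left(1-\frac{\kappa t}{1+\kappa}\right)f'(t)^2dt=E(u).$$
The second inequality is strict unless $f'=0$.
\end{proof}

To absorb the term $\fint_\Sigma u$ we use the radial solution $G$ of
\begin{equation}\label{g}
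\left\{\begin{array}{ll}-\Delta G=2\rho p&\text{in }\D,\\G=0&\text{on }\de\D.\end{array}\right.
\end{equation}
The bounds on $\rho$ in \eqref{range} allow us to apply Theorem \ref{rearr} to the resulting weight.

\begin{lemma}\label{weight}
Assume \eqref{range} and set $Q:=pe^{-G}$. Then $Q/S_m(r^2)^2$ is nonincreasing in $r$.
\end{lemma}

\begin{proof}
In the variable $x=r^2$ we have $\frac{dG}{dx}=-\frac{\rho(1+\kappa)}{2\pi(1+\kappa x)}$, hence
$$\frac12\frac d{dx}\log Q=\frac\vartheta{1+\kappa x},\qquad\qquad\vartheta:=\frac{(1+\kappa)(\rho-\rho_\kappa)}{4\pi}.$$
We must show that
\begin{equation}\label{poly}
\vartheta S_m(x)\le(1+\kappa x)S_m'(x),\qquad\qquad\forall x\in[0,1].
\end{equation}
The two upper bounds on $\rho$ say that $\vartheta\le1$ and $2\vartheta\le(1+\kappa)(m-1)$.

If $m=1$, then $\vartheta\le0$ and \eqref{poly} holds. If $m=2$, both sides of \eqref{poly} are affine, and the two bounds are \eqref{poly} at $x=0$ and at $x=1$. If $m\ge3$, it is enough to use $\vartheta\le1$ and
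$$S_m'(x)-S_m(x)=\sum_{j=1}^{m-2}jx^j-x^{m-1}\ge0.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both sides of \eqref{mainineq} are unchanged when a constant is added to $u$, so we may assume
\begin{equation}\label{norm}
\|T_m(u)\|\fint_{\de\D}e^\frac u2=1.
\end{equation}
Write $u=H+w$, with $H$ harmonic and $w\in H^1_0(\D)$; then $E(u)=E(H)+E(w)$. By \eqref{norm}, the trace $v$ of $u/2$ satisfies \eqref{toep}, and its Poisson integral is $V=H/2$.

By the mean value property and \eqref{norm},
$$\fint_\Sigma H=H(0)=\fint_{\de\D}u=-2\B(u)-2\log\|T_m(u)\|.$$
Set $W:=w+G$ and $Q:=pe^{-G}$. Then $\fint_\Sigma e^u=\int_\D Qe^{H+W}$, and \eqref{g} gives
\begin{equation}\label{square}
\frac12E(w)+2\rho\fint_\Sigma w=\frac12E(W)-\frac12E(G).
\end{equation}
Inserting these identities in \eqref{j}, we find
\begin{equation}\label{split}
\J_{\rho,\rho'}(u)=J_1+J_2-4\rho\log\|T_m(u)\|,
\end{equation}
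where
\begin{align*}
J_1&:=\frac12E(H)-4(\rho+\rho')\B(u),\\
J_2&:=\frac12E(W)-\frac12E(G)-2\rho\log\int_\D Qe^{H+W}.
\end{align*}

Since $\B\ge0$ and $\rho+\rho'\le2\pi m$, inequality \eqref{gs} applied to $H$ yields
$$J_1\ge\frac12E(H)-8\pi m\B(u)\ge8\pi\log\det T_m(u).$$

To estimate $J_2$ we use \eqref{ps}, Lemma \ref{weight}, Theorem \ref{rearr} and $\rho\ge0$. Setting $u_0:=|W|^*-G\in H^1_0(\D)$, we get
$$J_2\ge\frac12E\left(|W|^*\right)-\frac12E(G)-2\rho\log\int_\D Qe^{|W|^*}=\frac12E(u_0)-2\rho\A(u_0),$$
where the equality follows from \eqref{square} with $u_0$ in place of $w$. As $u_0$ is radial and $\rho\le4\pi$, Lemma \ref{radial} gives $J_2\ge0$. In view of \eqref{split}, this proves \eqref{mainineq}.

Finally, let $m\ge2$, $\rho>0$, $u\in\HH_m$ and $\J_{\rho,\rho'}(u)=0$. Then $J_1=J_2=0$. Equality in Theorem \ref{rearr} gives $H\equiv0$ and $W=|W|^*$, so $u=u_0$. By Lemma \ref{radial}, $u_0$ is constant.
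\end{proof}

\begin{remark}
The $m\times m$ Toeplitz determinant of a probability measure on $\de\D$ vanishes exactly when the measure is supported in at most $m-1$ points. These measures form the space of barycenters $(\de\Sigma)_{m-1}$ on which the min--max scheme of \cite{bls} is built when $\rho<4\pi$ and $2\pi(m-1)<\rho+\rho'<2\pi m$. Under \eqref{range}, Theorem \ref{main} gives
$$\J_{\rho,\rho'}(u)\le-L\qquad\Longrightarrow\qquad\det T_m(u)\le m^2e^{-\frac L{8\pi}}.$$
This is an explicit form of the concentration of low sublevels near barycenters, and it remains valid at the critical values of the parameters. Vanishing moments were used in a similar spirit for singular Liouville equations in \cite{bm}.
\end{remark}

\section{Aubin--Onofri inequalities on spherical caps}

Here we prove Theorem \ref{caps}. Its first part is a special case of Section 3. For the second part we show that a function satisfying \eqref{center} can be moved into $\HH_2$ without increasing the energy.

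For $b\in\D$ consider the involution $\varphi_b(z):=\frac{b-z}{1-\overline bz}$ of $\overline\D$, and define $\psi_b$ by $\varphi_b^*g_\kappa=e^{\psi_b}g_\kappa$. Then $\psi_b\circ\varphi_b=-\psi_b$ and
\begin{equation}\label{psi}
e^{-\frac{\psi_b}2}=\frac{|1-\overline bz|^2+\kappa|z-b|^2}{(1-|b|^2)(1+\kappa|z|^2)}.
\end{equation}
We let $\varphi_b$ act on functions with twice the usual conformal weight:
$$u_b:=u\circ\varphi_b+2\psi_b.$$
Throughout the section, $\J:=\J_{2\rho_\kappa,2\rho'_\kappa}$.

\begin{lemma}\label{action}
For all $u\in H^1(\Sigma_\kappa)$ and $b\in\D$,
$$\J(u)-\J(u_b)=4\rho_\kappa\log\frac{\int_\Sigma e^{u-\psi_b}}{\int_\Sigma e^u}+8\rho'_\kappa\log\frac{\int_{\de\Sigma}e^\frac{u-\psi_b}2}{\int_{\de\Sigma}e^\frac u2}.$$
Moreover, for each $u$ there is $b\in\D$ such that $u_b\in\HH_2$.
\end{lemma}

\begin{proof}
Set $\sigma(f):=\rho_\kappa\fint_\Sigma f+\rho'_\kappa\fint_{\de\Sigma}f$ and $\mathcal L(u):=\frac12E(u)+4\sigma(u)$, so that
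$$\J(u)=\mathcal L(u)-4\rho_\kappa\log\fint_\Sigma e^u-8\rho'_\kappa\log\fint_{\de\Sigma}e^\frac u2.$$
The metric $e^{\psi_b}g_\kappa$ has the same constant curvatures as $g_\kappa$. In weak form, and after a change of variables, this says that
$$\int_\Sigma\n\psi_b\cdot\n f+2\sigma(f)=2\sigma(f\circ\varphi_b),\qquad\qquad\forall f\in H^1(\Sigma).$$
With $f=u\circ\varphi_b$ we get $\mathcal L(u_b)=\mathcal L(u)+\mathcal L(2\psi_b)$. Since $(u_b)_b=u$, applying this twice gives $\mathcal L(2\psi_b)=0$. Thus $\mathcal L(u_b)=\mathcal L(u)$. Changing variables we also have, for any continuous $f$,
$$\int_\Sigma e^{u_b}=\int_\Sigma e^{u-\psi_b},\qquad\qquad\int_{\de\Sigma}fe^\frac{u_b}2=\int_{\de\Sigma}(f\circ\varphi_b)e^\frac{u-\psi_b}2.$$
The first claim follows.

On $\de\D$, formula \eqref{psi} gives $(1-|b|^2)\varphi_be^{-\psi_b/2}=2b-z-b^2\overline z$. Taking $f(z)=z$ above, we see that $u_b\in\HH_2$ if and only if
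$$2b-c-b^2\overline c=0,\qquad\qquad c:=c_{-1}(u)\in\D.$$
This equation is solved by $b=c/\big(1+\sqrt{1-|c|^2}\big)$.
\end{proof}

The convexity of the cap is used in the following pointwise bound.

\begin{lemma}\label{amgm}
Let $0\le\kappa\le1$ and $b=\zeta\tanh\frac\tau2$, with $|\zeta|=1$ and $\tau\ge0$. Then
$$\psi_b\le2(1+\kappa)\tau\re\left(\overline\zeta\chi\right)\qquad\text{on }\overline\D,$$
and the inequality is strict in $\D$ if $b\ne0$.
\end{lemma}

\begin{proof}
Put
$$\lambda:=\frac{(1+\kappa)(1+r^2)}{2(1+\kappa r^2)},\qquad\qquad y:=\frac{2\re\left(\overline\zeta z\right)}{1+r^2}.$$
Then $|y|\le1$, and $0<\lambda\le1$ because $(1-\kappa)(1-r^2)\ge0$. Expanding \eqref{psi},
\begin{align*}
e^{-\frac{\psi_b}2}&=1+\frac{(1+\kappa)\left(|b|^2(1+r^2)-2\re\left(\overline bz\right)\right)}{(1-|b|^2)(1+\kappa r^2)}\\
&=(1-\lambda)+\lambda\frac{1-y}2e^\tau+\lambda\frac{1+y}2e^{-\tau}.
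\end{align*}
This is a convex combination of $1$, $e^\tau$ and $e^{-\tau}$. By the arithmetic--geometric mean inequality it is at least $e^{-\lambda y\tau}$, strictly so if $\tau>0$ and $|y|<1$. Since $\lambda y=(1+\kappa)\re\left(\overline\zeta\chi\right)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of (1) in Theorem \ref{caps}]
For $\alpha>0$, inequality \eqref{ao} means $\J_{\rho,\rho'}(u)\ge0$ with $(\rho,\rho')=(\rho_\kappa,\rho'_\kappa)/\alpha$. It only becomes weaker as $\alpha$ increases. Let $\alpha_0:=\max\left\{\frac1m,\frac{\rho_\kappa}{4\pi}\right\}$. If $0<\alpha<\alpha_0$, then $\rho>4\pi$ or $\rho+\rho'>2\pi m$, and \eqref{ao} fails by Proposition \ref{optimal}.

If $\alpha=\alpha_0$, then $\rho+\rho'\le2\pi m$ and $\rho=\min\{m\rho_\kappa,4\pi\}$. To apply Theorem \ref{main} it remains to check that $\rho\le\rho_\kappa+2\pi(m-1)$. This follows from $\rho\le m\rho_\kappa$ if $m=1$ or $\rho_\kappa\le2\pi$, and from $\rho\le4\pi$ otherwise.
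\end{proof}

\begin{proof}[Proof of (2) in Theorem \ref{caps}]
Functions invariant under $z\mapsto-z$ satisfy \eqref{center}. Hence $\alpha\ge\frac12$ is necessary, by Proposition \ref{optimal} with $m=2$.

Conversely, let $u$ satisfy \eqref{center} and choose $b$ with $u_b\in\HH_2$. As $\kappa\le1$, both $\rho_\kappa$ and $\rho'_\kappa$ are nonnegative. Lemma \ref{action} and Jensen's inequality give
$$\J(u)-\J(u_b)\ge-4\left(\rho_\kappa\frac{\int_\Sigma\psi_be^u}{\int_\Sigma e^u}+\rho'_\kappa\frac{\int_{\de\Sigma}\psi_be^\frac u2}{\int_{\de\Sigma}e^\frac u2}\right).$$
By Lemma \ref{amgm} and \eqref{center} the right hand side is nonnegative, and it is positive if $\kappa>0$ and $b\ne0$. Since $\rho_\kappa\le2\pi$, part (1) gives $\J(u_b)\ge0$. Therefore $\J(u)\ge0$, which is \eqref{ao} with $\alpha=\frac12$.

If $\kappa>0$ and $\J(u)=0$, then $b=0$. Hence $u\in\HH_2$, and $u$ is constant by Theorem \ref{main}.
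\end{proof}

\section{The endpoint inequality on general surfaces}

In this last section $\Sigma$ is any compact connected surface with boundary. We use two known inequalities. The first is that of Li and Liu \cite{liliu}:
\begin{equation}\label{ll}
16\pi\B(u)\le E(u)+C,\qquad\qquad\forall u\in H^1(\Sigma).
\end{equation}
The second follows from Moser's theorem \cite{moser}: $\int_\D e^W\le Ce^{E(W)/16\pi}$ for all $W\in H^1_0(\D)$. We combine the latter with \eqref{ps} and with Theorem \ref{rearr} for $m=1$ and $Q=1$. This gives, for any bounded $v$ on $\de\D$ with Poisson integral $V$,
\begin{equation}\label{disk}
\int_\D e^{2V+W}\le C\left(\fint_{\de\D}e^v\right)^2e^\frac{E(W)}{16\pi},\qquad\qquad\forall W\in H^1_0(\D).
\end{equation}
We transfer \eqref{disk} to $\Sigma$ by orthogonal projections rather than cut--off functions, so that no energy is lost.

\begin{proposition}\label{isop}
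For $u\in H^1(\Sigma)$, let $H$ be the harmonic function with the same trace as $u$. Then
$$\log\int_\Sigma e^u\le2\log\int_{\de\Sigma}e^\frac u2+\frac1{16\pi}E(u-H)+C.$$
\end{proposition}

\begin{proof}
We may assume that $u$ is smooth and that $\int_{\de\Sigma}e^{u/2}=1$. By Jensen's inequality, $e^{H/2}$ is at most the harmonic extension of $e^{u/2}$. Hence on each compact subset of $\Sigma\setminus\de\Sigma$ the function $H$ has an upper bound which does not depend on $u$.

Fix finitely many pairs of sets $U'\subset U$, with the sets $U'$ covering $\Sigma$, each of one of the following kinds:
\begin{itemize}
\item[(a)] $U\subset\Sigma\setminus\de\Sigma$ is conformally diffeomorphic to $\overline\D$, and $U'=\left\{|z|<\frac12\right\}$;
\item[(b)] $U$ is a collar conformally diffeomorphic to $\{r_0\le|z|\le1\}$, with $U\cap\de\Sigma=\{|z|=1\}$, and $U'=\{r_1<|z|\le1\}$ for some $r_1\in(r_0,1)$.
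\end{itemize}
Set $w:=u-H\in H^1_0(\Sigma)$. It suffices to prove that $\int_{U'}e^u\le Ce^{E(w)/16\pi}$ for each pair.

Let $w_0$ be the orthogonal projection of $w$ on $H^1_0(U)$ with respect to the Dirichlet integral, and let $w_1:=w-w_0$. Then $E(w)=E(w_0)+E(w_1)$. The function $w_1\in H^1_0(\Sigma)$ is harmonic in $U$. By the Poincar\'e inequality and the mean value property, used in case (b) after an odd reflection across $\{|z|=1\}$,
$$\sup_{U'}w_1\le C\sqrt{E(w_1)}\le\frac{E(w_1)}{16\pi}+C.$$

In case (a) take $v:=0$, and in case (b) take $v:=\max\{u/2,0\}$ on $\{|z|=1\}$. In both cases $\fint_{\de\D}e^v\le C$ and $V\ge0$. Moreover $H\le2V+C$ on $\de U$, hence on $U$ by the maximum principle. Extending $w_0$ by zero to $\D$ and using \eqref{disk}, we conclude that
$$\int_{U'}e^u\le Ce^\frac{E(w_1)}{16\pi}\int_\D e^{2V+w_0}\le Ce^\frac{E(w_1)+E(w_0)}{16\pi}=Ce^\frac{E(w)}{16\pi}.$$
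\end{proof}

\begin{proof}[Proof of Theorem \ref{corner}]
Consider
$$\mathcal I(u):=\frac12E(u)-8\pi\log\fint_\Sigma e^u+8\pi\log\fint_{\de\Sigma}e^\frac u2+4\pi\fint_{\de\Sigma}u.$$
Since $E(u)=E(H)+E(u-H)$, Proposition \ref{isop} and \eqref{ll} give
$$\mathcal I(u)\ge\frac12E(H)-8\pi\B(H)-C\ge-C.$$
Let $f$ be a smooth solution of $-\Delta f=8\pi/|\Sigma|$ in $\Sigma$, with $\de_\nu f=-8\pi/|\de\Sigma|$ on $\de\Sigma$. As $f$ is bounded,
$$\J_{4\pi,-2\pi}(u)=\mathcal I(u)+\int_\Sigma\n f\cdot\n u\ge\mathcal I(u+f)-C\ge-C.$$
\end{proof}

\end{document}
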